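\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{nota}[teo]{Notation}
\newtheorem{rem}[teo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathbb I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bG}{\mathbf G}
\newcommand{\bK}{\mathbf K}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
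\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Preal}{Re}
\DeclareMathOperator{\Pim}{Im}

\begin{document}

\title{Local Lidskii theorems for sums of orbits,\\ with dimension-free bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Massey, Rios and Stojanoff proved that, for a strictly convex unitarily invariant norm, local minimizers of the distance from a matrix to a unitary orbit are global. We prove a quantitative form of this theorem for every unitarily invariant norm and for sums of any number of orbits, real or complex, with prescribed eigenvalues or singular values. From any starting point, a fraction $t$ of the gap to the global minimum can be removed by moving each matrix, the target included, inside its orbit by at most $15\sqrt t$ times its spectral norm. The order $\sqrt t$ is optimal, and for complex selfadjoint matrices we find the optimal constant. If the target is kept fixed, the estimate holds with a constant that depends only on the target, and this dependence cannot be avoided. We give applications to frame operator distances and to the real Paulsen problem.
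\end{abstract}

\tableofcontents

\section{Introduction}

Lidskii's inequalities (see \cite{Bhat}) solve a basic matrix nearness problem. Given a matrix $S$ and a unitarily invariant norm (u.i.n.) $N$, they identify a matrix $G$ with prescribed eigenvalues, or singular values, that minimizes $N(S-G)$. Massey, Rios and Stojanoff \cite[Theorems 3.5 and 3.12]{MRS} showed that, for complex square matrices and strictly convex $N$, every local minimizer of this problem is global. They also drew attention \cite[Remark 4.3]{MRS} to the problem with several orbits $\cO_1,\dots,\cO_k$, which is to minimize
$$
\Phi(G)=N(S-G_1-\dots-G_k)\qquad\text{for}\quad G\in\cO_1\times\dots\times\cO_k\,.
$$
For positive matrices of rank one and strictly convex $N$, they conjectured that local minimizers are global and do not depend on $N$, and they proved this in \cite{MRS2}. Related results for one orbit in a Euclidean Jordan algebra appear in \cite{MRSossa}.

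\medskip\noindent
Symplectic geometry gives further qualitative information. For complex selfadjoint matrices, the map sending $G$ to the ordered spectrum of $S-\sum G_i$ is open onto a convex polytope, by results of Sjamaar \cite{Sj} and Knop \cite{Knop}. This already implies that local minimizers of $\Phi$ are global in that case. O'Shea and Sjamaar \cite{OS} proved convexity, together with a local description of the polytope, in a setting that covers real matrices and singular values. These results rest on local normal forms, and they give no estimate that is uniform in the spectra or in the dimension.

\medskip\noindent
Here we determine how far one has to move in order to decrease $\Phi$ by a given amount. The number of orbits and the u.i.n.\ are arbitrary, and the matrices may be real or complex, selfadjoint or rectangular. Our main result (Theorem \ref{main}) gives, for every $G$ and $t\in[0,1]$, matrices $S'$ and $G_i'$ in the orbits of $S$ and $G_i$ such that
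\begin{gather*}
N\Big(S'-\sum G_i'\Big)\le(1-t)\,\Phi(G)+t\,\min\Phi\,,\\
\|S'-S\|\le15\sqrt t\,\|S\|\,,\qquad \|G_i'-G_i\|\le 15\sqrt t\,\|G_i\|\quad\text{for every } i\,,
\end{gather*}
where $\|\cdot\|$ is the spectral norm. Conjugating $S'$ back to $S$ and letting $t\to0$ shows that local minimizers are global. The order $\sqrt t$ cannot be improved, and no bound independent of the dimension exists if one requires $S'=S$. We do not claim that $15$ is optimal. We obtain the best constant only for complex selfadjoint matrices.

\medskip\noindent
The closest quantitative results that we know concern the Paulsen problem in frame theory, where the orbits have rank one and $S$ is the identity. Hamilton and Moitra \cite{HM} proved the bound $O(\eps d^2)$ for the total squared displacement. Mixon, Needham and Shonkwiler \cite{MNS} recently obtained the optimal order $O(\eps d)$ for complex frames, by an argument that needs complex scalars. For real frames the same order has been announced by Ramachandran and Lau \cite[Section 7]{RL}; see \cite{MNS} for earlier partial results. Our optimal constant for complex selfadjoint matrices comes from combining the idea of \cite{MNS} with the description of Horn's problem by quivers \cite{CBG}.

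\medskip\noindent
The general theorem needs a different method, based on a variational problem for paths in a matrix group. Its boundary term is the logarithm of an invariant polynomial, a tool that goes back to Mumford's proof of convexity in the appendix of \cite{Ness}. Its Euler--Lagrange equations are a real form of Nahm's equations, which Kronheimer \cite{Kron} used on a half-line to study adjoint orbits. The dimension-free bound comes from comparing the second variation with Chebyshev's bound on the growth of a polynomial.

\medskip\noindent
Section \ref{sec2} collects notation and known facts. In Section \ref{sec31} we prove a perturbation theorem for sums of matrices, and in Section \ref{sec32} we deduce the local Lidskii theorem and describe the minimizers. Section \ref{sec33} deals with optimality. Section \ref{sec4} contains the applications to frames.

\section{Preliminaries}\label{sec2}

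{\bf Notation and terminology.} Let $\F$ be $\R$ or $\C$, and let $\I_k=\{1,\dots,k\}$. For matrices we put $\ip XY=\Preal\tr(X^*Y)$ and $\|X\|_2=\ip XX^{1/2}$. The vectors $\la(X)$ of eigenvalues and $s(X)$ of singular values are arranged in non-increasing order. Majorization and submajorization are denoted by $\prec$ and $\prec_w$. We use the following standard facts (see \cite{Bhat} and \cite[Section 2]{MRS}).

\begin{teo}\label{mayo}
\begin{enumerate}
\item If $X,Y$ are selfadjoint and $\tr f(X)\le\tr f(Y)$ for every smooth convex $f:\R\to\R$, then $\la(X)\prec\la(Y)$, and hence $s(X)\prec_w s(Y)$.
\item If $s(X)\prec_w s(Y)$, then $N(X)\le N(Y)$ for every u.i.n.\ $N$. If in addition equality holds for a strictly convex $N$, then $s(X)=s(Y)$.
\end{enumerate}
\end{teo}

The next definition allows us to treat eigenvalues and singular values together.

\begin{fed}\label{settings}
Let $\fg\subset\cM_n(\F)$ be one of the following real Lie algebras.
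\begin{itemize}
\item[(E)] $n=d$ and $\fg=\cM_d(\F)$.
\item[(S)] $n=p+q$ with $p\ge q\ge1$, and $\fg=\{X:X^*J+JX=0\}$, where $J=I_p\oplus(-I_q)$.
\end{itemize}
Let $\fp$ and $\fk$ be the spaces of selfadjoint and skew-adjoint elements of $\fg$. Let $\bG$ and $\bK$ be the connected matrix groups with Lie algebras $\fg$ and $\fk$. The \emph{orbit} of $A\in\fp$ is $\cO(A)=\{UAU^*:U\in\bK\}$.
\end{fed}

In case (E), $\cO(A)$ consists of all selfadjoint matrices over $\F$ with eigenvalues $\la(A)$, and we put $\gamma(A)=\diag(\la(A))$. In case (S) we identify $\cM_{p,q}(\F)$ with $\fp$ through
$$
X\mapsto\widehat X=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},
$$
which preserves the spectral norm. Singular values and u.i.n.'s then refer to $X$, and eigenvalues refer to $\widehat X$. An orbit consists of all matrices with given singular values, and $\gamma(A)\in\fp$ corresponds to the diagonal $p\times q$ matrix with entries $s(A)$.

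There is one exception. For real square matrices in case (S), an orbit also fixes the sign of the determinant, and the last entry of $\gamma(A)$ carries that sign. This restriction to connected sets is necessary, since $-1$ is a local minimizer of $|1-x|$ on $\{\pm1\}$ that is not global.

In all cases $\gamma(A)\in\cO(A)$, the map $\gamma$ is continuous and constant on orbits, and $\fa_+=\gamma(\fp)$ is a closed convex cone of commuting matrices. The trace inequality of von Neumann, Fan and Kostant (see \cite{Lewis}) states that
\begin{equation}\label{trace}
\ip AB\le\ip{\gamma(A)}{\gamma(B)}\qquad\text{for}\quad A,B\in\fp\,,
\end{equation}
with equality if and only if a single $U\in\bK$ conjugates $A$ to $\gamma(A)$ and $B$ to $\gamma(B)$. In particular $\gamma$ is a contraction for $\|\cdot\|_2$. Moreover,
\begin{equation}\label{align}
\|\gamma(A)+\gamma(B)-\gamma(A+B)\|_2^2\le2\big(\ip{\gamma(A)}{\gamma(B)}-\ip AB\big)\,.
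\end{equation}
Indeed, put $x=\gamma(A)+\gamma(B)$ and $z=\gamma(A+B)$. By \eqref{trace}, $\|z\|_2^2=\ip{A+B}A+\ip{A+B}B\le\ip zx$. Hence $\|x-z\|_2^2\le\|x\|_2^2-\|z\|_2^2$, which is \eqref{align}.

\medskip\noindent
We also need some representation theory. Each rational representation $\pi$ of $GL_n(\C)$ is given a Hermitian inner product $(\cdot,\cdot)$ invariant under the unitary group.

\begin{rem}\label{hw}
Let $D\in\fp$ have integer eigenvalues. Let $\pi$ be the irreducible representation of $GL_n(\C)$ with highest weight $\la(D)$. Let $v$ be a unit highest weight vector, relative to an orthonormal basis in which $D=\diag(\la(D))$. The following facts are standard (see \cite{Knapp}).
\begin{enumerate}
\item $(d\pi(X)v,v)=\tr(DX)$ for $X\in\cM_n(\C)$.
\item Every weight of $\pi$ has integer entries of modulus at most $\|D\|$.
\item The line $\C v$ is stable under the group $\mathbf P$ of invertible matrices that preserve all the subspaces $\bigoplus_{c'\ge c}\ker(D-c'I)$.
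\item $\bG=\bK\,(\bG\cap\mathbf P)$, by the Iwasawa decomposition.
\end{enumerate}
\end{rem}

\begin{teo}[Kempf and Ness \cite{KN}]\label{KN}
Let $\pi$ be a rational representation of $GL_n(\C)$, and let $u\ne0$ satisfy $(d\pi(X)u,u)=0$ for all $X\in\cM_n(\C)$. Then $u$ has minimal norm in its orbit. Consequently, some homogeneous invariant polynomial of positive degree does not vanish at $u$.
\end{teo}

Finally, Chebyshev's inequality implies that a complex polynomial $\chi$ of degree at most $\nu$ satisfies
\begin{equation}\label{cheb}
|\chi(\zeta)|\le(2\zeta)^\nu\max_{[-1,1]}|\chi|\qquad\text{for}\quad\zeta\ge1\,.
\end{equation}

\section{Local Lidskii theorems for sums of orbits}\label{sec3}

Unless stated otherwise, the results of this section hold in both cases of Definition \ref{settings} and over both fields.

\subsection{Changing the spectra without changing the sum}\label{sec31}

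Let $A_i,B_i\in\fp$ for $i\in\I_k$, with $\sum B_i=0$. We look for matrices $C_i$ close to $A_i$ such that $\sum C_i=\sum A_i$ and $\gamma(C_i)=\gamma(A_i)+\gamma(B_i)$. We first work under an integrality assumption, which is removed in Theorem \ref{add}.

\begin{nota}\label{nota}
Fix $A_i,B_i\in\fp$ as above, and assume that each $B_i$ is non-zero and has integer eigenvalues. Put
$$
b_i=\|B_i\|\qquad\text{and}\qquad w_i=\|A_i\|+\|B_i\|\,.
$$
Write $A_i=W_i\,\gamma(A_i)W_i^*$ with $W_i\in\bK$, and let $D_i=W_i\,\gamma(B_i)W_i^*$. Then $D_i$ commutes with $A_i$, and $\ip{A_i}{D_i}=\ip{\gamma(A_i)}{\gamma(B_i)}$. Choose $U_i\in\bK$ with $B_i=U_iD_iU_i^*$.

The \emph{path} of $\Omega=(\Omega_i)\in L^2([0,T],\fg)^k$ is the solution $g=(g_i):[0,T]\to\bG^k$ of $\dot g_i=\Omega_i\,g_i$ with $g_i(0)=I$.
\end{nota}

\begin{lem}\label{pot}
There is a continuous function $\psi:\bG^k\to[-\infty,\infty)$, smooth where it is finite, with the following properties.
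\begin{enumerate}
\item $\psi(hg_1,\dots,hg_k)=\psi(g_1,\dots,g_k)$ for $h\in\bG$.
\item The value $\psi(U_1,\dots,U_k)$ is finite. If $H_i\in\fp$ commutes with $D_i$ for each $i$, then
$$\psi(U_1e^{H_1},\dots,U_ke^{H_k})=\psi(U_1,\dots,U_k)+\sum_i\ip{D_i}{H_i}\,.$$
\item If $g$ is the path of $\Omega$, there are continuous maps $E_i:[0,T]\to\cO(B_i)$ such that
$$\psi(g(T))\le\sum_i\int_0^T\ip{E_i}{\Omega_i}\,d\tau\,.$$
\item Let $\eta\in\fp$ have eigenvalues in $\{0,1,-1\}$, let $m=\tr\eta^2$, and let $0<\delta\le1/14$. Then, for $g\in\bG^k$ and $i\in\I_k$,
$$\psi(g)\le4\,m\,b_i+\max_{\delta\le r\le2\delta}\psi(g_1,\dots,e^{r\eta}g_i,\dots,g_k)\,.$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $\pi_i$ and $v_i$ be associated with $D_i$ as in Remark \ref{hw}. Put $\pi=\bigotimes\pi_i$ and $u=\bigotimes\pi_i(U_i)v_i$. Then $(d\pi(X)u,u)=\sum\tr(B_iX)=0$ for all $X$. By Theorem \ref{KN} there is a homogeneous invariant polynomial $F$ of degree $\ell\ge1$ with $F(u)\ne0$. Scale it so that $|F(z)|\le\|z\|^\ell$ for all $z$, and define
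$$
\psi(g)=\frac1\ell\,\log\big|F\big(\pi_1(g_1)v_1\otimes\dots\otimes\pi_k(g_k)v_k\big)\big|\,.
$$
Item 1 is the invariance of $F$. Item 2 holds because $\pi_i(e^{H_i})v_i=e^{\ip{D_i}{H_i}}v_i$, by items 1 and 3 of Remark \ref{hw}.

For item 3, note that $\psi(g)\le\sum\log\|\pi_i(g_i)v_i\|$. By Remark \ref{hw}, the unit vector $z$ in the direction of $\pi_i(g_i(\tau))v_i$ is a multiple of $\pi_i(W)v_i$ for some $W\in\bK$. Thus $(d\pi_i(X)z,z)=\tr(E_i(\tau)X)$ for all $X$, where $E_i(\tau)=WD_iW^*\in\cO(B_i)$. This identity determines $E_i(\tau)$ and shows that it is continuous in $\tau$. It also gives $\frac d{d\tau}\log\|\pi_i(g_i)v_i\|=\ip{E_i}{\Omega_i}$, and item 3 follows by integration.

For item 4, let $f(r)$ be the value of $F$ that corresponds to $(g_1,\dots,e^{r\eta}g_i,\dots,g_k)$. The selfadjoint operator $d\pi_i(\eta)$ has integer eigenvalues of modulus at most $mb_i$. Hence $f$ is a linear combination of the functions $e^{jr}$, with $j$ an integer and $|j|\le M:=\ell mb_i$. So $e^{-Mr}f(r)$ is a polynomial of degree at most $2M$ in $e^{-r}$. The increasing affine map from $[e^{-2\delta},e^{-\delta}]$ onto $[-1,1]$ sends $1$ to $\zeta=1+2e^\delta$, and $2\zeta<e^2$. By \eqref{cheb}, $|f(0)|\le e^{4M}\max_{[\delta,2\delta]}|f|$. Now take logarithms and divide by $\ell$.
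\end{proof}

\begin{fed}
For $T\ge1$ and $\Omega\in L^2([0,T],\fg)^k$ with path $g$, let
$$
\cJ_T(\Omega)=\sum_{i\in\I_k}\int_0^T\|\Omega_i-A_i\|_2^2\,d\tau-\psi(g(T))\,.
$$
\end{fed}

\begin{lem}\label{exist}
The functional $\cJ_T$ attains a finite minimum. There is a constant $c$, independent of $T$, such that every minimizer satisfies
\begin{equation}\label{defect}
\sum_i\int_0^T\Big(\big\|\Omega_i-A_i-\tfrac12E_i\big\|_2^2+\ip{A_i}{D_i-E_i}\Big)\,d\tau\le c\,,
\end{equation}
with $E_i$ as in Lemma \ref{pot}. Both terms of the integrand are non-negative.
\end{lem}

\begin{proof}
The last assertion follows from \eqref{trace}. Put $\kappa=\sum\big(\ip{A_i}{D_i}+\frac14\|D_i\|_2^2\big)$. Completing the square gives
$$
\|\Omega_i-A_i\|_2^2-\ip{E_i}{\Omega_i}=\big\|\Omega_i-A_i-\tfrac12E_i\big\|_2^2-\ip{A_i}{E_i}-\tfrac14\|D_i\|_2^2\,.
$$
By item 3 of Lemma \ref{pot}, the left side of \eqref{defect} is therefore at most $\cJ_T(\Omega)+\kappa T$, for every $\Omega$.

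Since $\bK$ is compact and connected, $U_i=e^{X_i}$ for some $X_i\in\fk$. Take $\Omega_i=A_i+\frac12D_i$ on $[0,T-1]$ and $\Omega_i=X_i$ on $(T-1,T]$. Then $g_i(T)=U_i\,e^{(T-1)(A_i+D_i/2)}$. By item 2 of Lemma \ref{pot}, for this choice $\cJ_T(\Omega)+\kappa T$ is a finite constant $c$ independent of $T$. This proves \eqref{defect} for minimizers.

The lower bound also shows that a minimizing sequence is bounded in $L^2$, so we may assume that it converges weakly. By Gronwall's inequality its paths are uniformly bounded and equicontinuous. A subsequence of them converges uniformly, and the equation $g_i(\tau)=I+\int_0^\tau\Omega_ig_i$ shows that the limit is the path of the weak limit. The integral term of $\cJ_T$ is weakly lower semicontinuous and $\psi$ is continuous, so the weak limit is a minimizer.
\end{proof}

For each $T$ we fix a minimizer $\Omega$, with path $g$. We define $P_i(\tau),C_i(\tau)\in\fp$ and $Q_i(\tau)\in\fk$ by
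$$
Z_i:=2(\Omega_i-A_i)^*=P_i+Q_i\qquad\text{and}\qquad C_i=A_i+P_i\,.
$$
All these functions depend on $T$. The matrices we are looking for will be limits of the $C_i(T)$.

\begin{lem}\label{EL}
After a change on a null set, the functions $Z_i$ are continuously differentiable, and:
\begin{enumerate}
\item $\frac d{dr}\big|_{r=0}\,\psi\big(g_1(T),\dots,e^{rX}g_i(T),\dots,g_k(T)\big)=\Preal\tr(Z_i(T)X)$ for $X\in\fg$.
\item $\sum C_i(T)=\sum A_i$.
\item $\gamma(C_i)$ is constant on $[0,T]$, and so are the spectral norms of $L_i^\pm=A_i+C_i\pm\im\,Q_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\psi(g(T))$ is finite, $\psi$ is smooth near $g(T)$. The form $\Preal\tr(XY)$ is non-degenerate on $\fg$, because $\fg^*=\fg$. So the derivative in item 1 equals $\Preal\tr(Y_iX)$ for a unique $Y_i\in\fg$. By item 1 of Lemma \ref{pot}, $\sum Y_i=0$.

Put $h(\tau)=g_i(T)g_i(\tau)^{-1}$. If we vary $\Omega_i$ in a direction $V\in L^2([0,T],\fg)$, the derivative of $g_i(T)$ is $\big(\int_0^ThVh^{-1}d\tau\big)g_i(T)$. Since $\Omega$ is a minimizer,
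$$
\int_0^T\Preal\tr(Z_iV)\,d\tau=\int_0^T\Preal\tr(h^{-1}Y_ih\,V)\,d\tau\qquad\text{for all }V\,.
$$
Hence $Z_i=h^{-1}Y_ih$ almost everywhere. We take this continuous representative, which proves items 1 and 2. Then $\Omega_i$ is continuous, and $\dot Z_i=[\Omega_i,Z_i]$.

We now omit the index $i$. Since $\Omega=A+\frac12(P-Q)=C-\frac12Z$, we have $\dot Z=[C,Z]$. The selfadjoint and skew-adjoint parts of this equation are
$$
\dot C=[C,Q]\qquad\text{and}\qquad\dot Q=[C,P]=[A,C]\,.
$$
As $Q\in\fk$, the first equation shows that $C$ stays in one orbit. Together they give $\dot L^\pm=[\mp\im\,C,L^\pm]$. Since $\im\,C$ is skew-adjoint, $L^\pm$ evolves by unitary conjugation.
\end{proof}

\begin{lem}\label{limit}
As $T\to\infty$, we have $\gamma(C_i(T))\to\gamma(A_i)+\gamma(B_i)$. Moreover, for all large $T$,
$$
\|P_i(T)\|\le2.1\,w_i\qquad\text{and}\qquad\max_{[0,T]}\|\Omega_i\|\le\tfrac32\,w_i\,.
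$$
\end{lem}

\begin{proof}
There is a time $\tau_T\in[0,T]$ at which the sum of the integrands in \eqref{defect} is at most $c/T$. We omit the index $i$. We have $\Omega-A-\frac12E=\frac12(P-E)-\frac12Q$, and $\fp\perp\fk$. Hence, at the time $\tau_T$,
$$
P-E\to0\,,\qquad Q\to0\qquad\text{and}\qquad\ip AE\to\ip{\gamma(A)}{\gamma(B)}\,.
$$
By \eqref{align}, $\gamma(C(\tau_T))\to\gamma(A)+\gamma(B)$. Also $\|L^\pm(\tau_T)\|=\|2A+E(\tau_T)\|+o(1)\le2w+o(1)$. By item 3 of Lemma \ref{EL}, both conclusions hold uniformly on $[0,T]$. The first gives $\|P(T)\|\le\|C(T)\|+\|A\|\le2w+o(1)$. The second, together with
$$
\Omega=\tfrac12(A+C-Q)=\tfrac{1+\im}4\,L^++\tfrac{1-\im}4\,L^-\,,
$$
gives $\|\Omega\|\le\sqrt2\,w+o(1)$ uniformly on $[0,T]$.
\end{proof}

The next step produces the square root. It only uses variations of rank at most two, which is why the dimension does not enter.

\begin{pro}\label{key}
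For all large $T$ and all $i\in\I_k$, we have $\|C_i(T)-A_i\|^2\le180\,b_i\,w_i$.
\end{pro}

\begin{proof}
Fix $i$ and omit it from $A_i,\Omega_i,P_i,b_i,w_i$. Take $T\ge1/(3w)$ large enough for Lemma \ref{limit}, and assume that $\beta:=\|P(T)\|>0$. There is $\eta\in\fp$ with eigenvalues in $\{0,1,-1\}$ such that
$$
\ip{P(T)}\eta=-m\beta\,,\qquad\text{where}\quad m=\tr\eta^2\,.
$$
In case (E) take $\eta=\pm xx^*$, with $x\in\F^d$ a unit eigenvector for an eigenvalue of largest modulus. In case (S) take $\eta=-\widehat{xy^*}$, with $x,y$ unit singular vectors for the largest singular value.

Let $\rho(\tau)=\max\{0,\,1-3w(T-\tau)\}$, so that $\rho(0)=0$ and $\rho(T)=1$. Let $g^r$ be obtained from $g$ by replacing $g_i$ with $e^{r\rho\eta}g_i$. This replaces $\Omega$ with
$$
\Omega^r=r\dot\rho\,\eta+e^{r\rho\ad\eta}\,\Omega\,,\qquad\text{where}\quad(\ad\eta)X=[\eta,X]\,.
$$
The operator $\ad\eta$ is selfadjoint on $\fg$, with spectrum in $[-2,2]$. Since $\|[\eta,X]\|_2\le2\sqrt m\,\|X\|$, Lemma \ref{limit} gives
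$$
\|[\eta,\Omega]\|_2\le3\sqrt m\,w\qquad\text{and}\qquad\|[\eta,\Omega-A]\|_2\le5\sqrt m\,w\,.
$$
For real $x$ with $|x|\le2/7$ we have $|e^x-1|\le\frac76|x|$ and $|e^x-1-x|\le0.56\,x^2$. Decompose $\Omega$ and $\Omega-A$ along the eigenspaces of $\ad\eta$ and use the Cauchy--Schwarz inequality. For $|u|\le1/7$ we obtain
\begin{align*}
\|(e^{u\ad\eta}-1)\Omega\|_2&\le\tfrac72\sqrt m\,w\,|u|\,,\\
2\,\big|\ip{\Omega-A}{(e^{u\ad\eta}-1-u\ad\eta)\Omega}\big|&\le17\,m\,w^2u^2\,.
\end{align*}
Therefore, for $|r|\le1/7$,
$$
\|\Omega^r-A\|_2^2-\|\Omega-A\|_2^2\le2r\,\ip{\Omega-A}{\dot\rho\,\eta+\rho\,[\eta,\Omega]}+mr^2\Big(17w^2\rho^2+\big(\dot\rho+\tfrac72w\rho\big)^2\Big)\,.
$$
We have $\int\dot\rho^2=3w$, $\int\rho\dot\rho=\frac12$ and $\int\rho^2=1/(9w)$. So the last bracket has integral $\frac{39}4w\le10\,w$. By the minimality of $\Omega$, there is a real number $\alpha$ such that
$$
\psi(g^r(T))-\psi(g(T))\le\alpha\,r+10\,m\,w\,r^2\qquad\text{for}\quad|r|\le1/7\,.
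$$
Both sides vanish at $r=0$, so their derivatives there agree. By item 1 of Lemma \ref{EL}, $\alpha=\ip{P(T)}\eta=-m\beta$.

Take $\delta=\beta/(30w)$. By Lemma \ref{limit}, $\delta\le0.07<1/14$. Item 4 of Lemma \ref{pot} now gives
$$
0\le4b+\max_{\delta\le r\le2\delta}\big(10\,w\,r^2-\beta r\big)=4b-\frac{\beta^2}{45\,w}\,,
$$
that is, $\beta^2\le180\,bw$.
\end{proof}

\begin{teo}\label{add}
Let $A_i,B_i\in\fp$, $i\in\I_k$, be arbitrary matrices with $\sum B_i=0$. Then there are $C_i\in\fp$ such that $\sum C_i=\sum A_i$ and, for every $i$,
$$
\gamma(C_i)=\gamma(A_i)+\gamma(B_i)\qquad\text{and}\qquad\|C_i-A_i\|\le14\sqrt{\|B_i\|\,\big(\|A_i\|+\|B_i\|\big)}\,.
$$
\end{teo}

\begin{proof}
Suppose first that all the $B_i$ have rational eigenvalues. If $B_i=0$, put $C_i=A_i$ and discard that index. The statement is homogeneous, so we may assume that we are in the situation of Notation \ref{nota}. By Lemmas \ref{EL} and \ref{limit} and Proposition \ref{key}, any limit point of $(C_i(T))_{i}$ as $T\to\infty$ has the required properties.

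Now let the $B_i$ be arbitrary. In case (S) with $\F=\R$ and $p=q=1$ we can take $C_i=A_i+B_i$, so we exclude this case. Choose $B_i'\in\fp$ with rational eigenvalues and $B_i'\to B_i$. The remainder $R=-\sum B_i'$ has rational trace and tends to $0$. We claim that $R$ is a sum of at most $2n$ elements of $\fp$ with rational eigenvalues and norm at most $n\|R\|$.

In case (E), let $e_{jl}$ be the matrix units of an orthonormal eigenbasis of $R$ in $\F^d$. Then
$$R=(\tr R)\,e_{dd}+\sum_{j<d}c_jX_j\,,\qquad X_j=e_{jj}-e_{dd}\,,$$
and we put $X_j'=e_{jd}+e_{dj}$. In case (S), a singular value decomposition gives $R=\sum c_jX_j$ with $X_j=\widehat{x_jy_j^*}$. Here we put $X_j'=\widehat{x_j'y_j^*}$, where $x_j'\in\F^p$ is a unit vector with $\Preal(x_j^*x_j')=0$. In both cases $|c_j|\le\|R\|$, and for real $a,a'$ the non-zero eigenvalues of $aX_j+a'X_j'$ are $\pm(a^2+a'^2)^{1/2}$. Split $c_jX_j$ into the two matrices $\frac12c_jX_j\pm a'X_j'$, choosing $a'$ so that $(c_j^2/4+a'^2)^{1/2}$ is rational and at most $|c_j|$. This proves the claim.

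Append these pieces of $R$ to the list $(B_i')$, append as many zero matrices to the list $(A_i)$, and apply the rational case. The matrices $C$ with the new indices have norm at most $n\|R\|$, so they tend to $0$. Any limit point of the remaining ones proves the theorem.
\end{proof}

\subsection{Local minimizers -- eigenvalues and singular values}\label{sec32}

Theorem \ref{add} gives a quantitative form of the convexity and openness theorems mentioned in the introduction.

\begin{pro}\label{interp}
Let $A_i\in\fp$ and $B_i\in\cO(A_i)$ for $i\in\I_k$, and let $t\in[0,1]$. Then there are $C_i\in\cO(A_i)$ such that
$$
\gamma\Big(\sum C_i\Big)=(1-t)\,\gamma\Big(\sum A_i\Big)+t\,\gamma\Big(\sum B_i\Big)\qquad\text{and}\qquad\|C_i-A_i\|\le15\sqrt t\,\|A_i\|\,.
$$
\end{pro}

\begin{proof}
Apply Theorem \ref{add} to the lists
$$(1-t)\Big(-A_1,\dots,-A_k,\sum A_i\Big)\qquad\text{and}\qquad t\,\Big(-B_1,\dots,-B_k,\sum B_i\Big)\,.$$
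The resulting list has sum zero, so we can write it as $(-C_1,\dots,-C_k,\sum C_i)$. Since $\gamma(-B_i)=\gamma(-A_i)$, we get $\gamma(-C_i)=\gamma(-A_i)$, and so $C_i\in\cO(A_i)$. The last entry gives the formula for $\gamma(\sum C_i)$. Finally, $\|C_i-(1-t)A_i\|\le14\sqrt t\,\|A_i\|$ and $t\le\sqrt t$.
\end{proof}

\begin{nota}\label{notaPhi}
Fix $S\in\fp$, orbits $\cO_1,\dots,\cO_k$ in $\fp$, and a continuous convex function $\varphi:\fa_+\to\R$. On $\cO=\cO_1\times\dots\times\cO_k$ we consider
$$
R(G)=S-\sum_{i\in\I_k}G_i\qquad\text{and}\qquad\Phi(G)=\varphi\big(\gamma(R(G))\big)\,.
$$
If $\varphi$ is the restriction of a u.i.n.\ $N$, then $\Phi(G)=N(S-\sum G_i)$.
\end{nota}

\begin{teo}[Quantitative local Lidskii theorem]\label{main}
Consider Notation \ref{notaPhi} and let $G\in\cO$.
\begin{enumerate}
\item For every $t\in[0,1]$ there are $S'\in\cO(S)$ and $G'\in\cO$ such that
\begin{gather*}
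\varphi\Big(\gamma\Big(S'-\sum G_i'\Big)\Big)\le(1-t)\,\Phi(G)+t\,\min_\cO\Phi\,,\\
\|S'-S\|\le15\sqrt t\,\|S\|\qquad\text{and}\qquad\|G_i'-G_i\|\le15\sqrt t\,\|G_i\|\quad\text{for } i\in\I_k\,.
\end{gather*}
\item In item 1 one can take $S'=S$, if $15$ is replaced by a constant that depends only on $S$.
\item If $G$ is a local minimizer of $\Phi$, then it is a global minimizer. The same conclusion holds if $\Phi$ is of class $C^2$ near $G$, and $G$ is a critical point with positive semidefinite Hessian.
\end{enumerate}
\end{teo}

\begin{proof}
Let $H$ be a global minimizer. Item 1 follows from the convexity of $\varphi$ and Proposition \ref{interp}, applied to $(S,-G_1,\dots,-G_k)$ and $(S,-H_1,\dots,-H_k)$.

The map $U\mapsto USU^*$ from $\bK$ onto $\cO(S)$ is a submersion, so it has a smooth local section sending $S$ to $I$. Since $\bK$ is bounded, there is a constant $c_S$ such that every $S'\in\cO(S)$ can be written as $USU^*$ with $U\in\bK$ and $\|U-I\|\le c_S\|S'-S\|$. In item 1, replace $S'$ by $S$ and $G_i'$ by $U^*G_i'U$. This proves item 2 with the constant $15\,(1+2c_S\|S\|)$.

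Under either hypothesis of item 3, the point $G'$ of item 2 satisfies $\Phi(G')\ge\Phi(G)-o(t)$ as $t\to0$, because its distance to $G$ is $O(\sqrt t)$. Hence $t\,(\Phi(G)-\min\Phi)\le o(t)$, and so $\Phi(G)=\min\Phi$.
\end{proof}

We now show that for strictly convex norms the minimizers do not depend on the norm. This extends the result of \cite{MRS2} from rank one to arbitrary orbits.

\begin{teo}\label{struct}
Consider Notation \ref{notaPhi}, and let $\cO^{\rm op}$ be the set of global minimizers of $\|R(G)\|_2$ on $\cO$.
\begin{enumerate}
\item If $G\in\cO^{\rm op}$, then every $G_i$ commutes with $R(G)$, and $\la(R(G))\prec\la(R(H))$ for all $H\in\cO$. In particular, $G$ minimizes $N(R(\cdot))$ for every u.i.n.\ $N$.
\item If $N$ is a strictly convex u.i.n., then $\cO^{\rm op}$ is exactly the set of local minimizers of $N(R(\cdot))$.
\end{enumerate}
\end{teo}

\begin{proof}
Let $G\in\cO^{\rm op}$, and let $R=R(G)=\sum_aa\,\Pi_a$ be the spectral decomposition. The first order condition is $\ip R{[X,G_i]}=0$ for all $X\in\fk$. As $[G_i,R]\in\fk$, it gives $[G_i,R]=0$.

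Let $f:\R\to\R$ be smooth and convex. We claim that $G$ minimizes $\Phi_f=\tr f(R(\cdot))$. In case (S) all spectra are symmetric about $0$, so we may replace $f$ by its even part. Since $f'(R)$ commutes with each $G_i$, the point $G$ is critical for $\Phi_f$. Let $f'[a,b]\ge0$ denote the divided differences of $f'$, with $f'[a,a]=f''(a)$, and put
$$
M(X)=\sum_{a,b}f'[a,b]^{1/2}\ \Pi_aX\Pi_b\,.
$$
The map $M$ commutes with $\ad R$ and with each $\ad G_i$. It satisfies $\tr(M(X)Y)=\tr(XM(Y))$ and $[f'(R),X]=M^2([R,X])$. It also preserves $\fk$; in case (S) this uses $J\Pi_aJ=\Pi_{-a}$ and $f'[-a,-b]=f'[a,b]$.

Let $X_i\in\fk$. By the Daleckii--Krein formula \cite[Chapter V]{Bhat}, the second derivative of $\Phi_f$ along $(e^{rX_i}G_ie^{-rX_i})_i$ at $r=0$ is
\begin{multline*}
\Big\|M\Big(\sum_i[X_i,G_i]\Big)\Big\|_2^2-\sum_i\tr\big([f'(R),X_i]\,[X_i,G_i]\big)\\
=\Big\|\sum_i[MX_i,G_i]\Big\|_2^2-\sum_i\tr\big([R,MX_i]\,[MX_i,G_i]\big)\,.
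\end{multline*}
The right side is the second derivative of $\frac12\|R(\cdot)\|_2^2$ in the direction $(MX_i)_i$, so it is non-negative. The claim now follows from item 3 of Theorem \ref{main}, with $\varphi=\tr f$. By Theorem \ref{mayo}, $\la(R(G))\prec\la(R(H))$ for all $H\in\cO$. In both (E) and (S) this gives $s(R(G))\prec_ws(R(H))$, and item 1 follows.

If $H$ is a local minimizer for a strictly convex $N$, then $N(R(H))=N(R(G))$ by Theorem \ref{main}. By Theorem \ref{mayo}, $s(R(H))=s(R(G))$, so $H\in\cO^{\rm op}$. The converse is part of item 1.
\end{proof}

For $k=1$, the set $\cO^{\rm op}$ consists of the matrices $G_1$ that give equality in \eqref{trace} with $S$. Thus Theorem \ref{struct} contains the joint spectral decomposition of \cite[Theorem 3.5]{MRS} and the joint singular value decomposition of \cite[Theorem 3.12]{MRS}.

\subsection{Optimality of the bounds}\label{sec33}

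For complex selfadjoint matrices, the interpolation in Proposition \ref{interp} can be carried out along ellipses. The cancellation of cross terms in the proof is the device used for Parseval frames in \cite[Lemma 4]{MNS}. The chains are representations of the arms of a star-shaped quiver, as in \cite{CBG}.

\begin{teo}\label{ellipse}
In case (E) with $\F=\C$, let $B_i\in\cO(A_i)$ for $i\in\I_k$. There are a unitary $U$ and selfadjoint matrices $Y_i$ such that, for every $\theta\in\R$,
\begin{gather*}
C_i(\theta):=\cos^2\theta\,A_i+\sin\theta\cos\theta\,Y_i+\sin^2\theta\,UB_iU^*\in\cO(A_i)\,,\\
\la\Big(\sum C_i(\theta)\Big)=\cos^2\theta\ \la\Big(\sum A_i\Big)+\sin^2\theta\ \la\Big(\sum B_i\Big)\,.
\end{gather*}
If $t=\sin^2\theta$, then $N(C_i(\theta)-A_i)\le\sqrt t\,\diam_N\cO(A_i)$ for every norm $N$. Hence, in this case, each bound $15\sqrt t\,\|X\|$ in Proposition \ref{interp} and in item 1 of Theorem \ref{main} can be replaced by $\sqrt t\,\diam\cO(X)$, the diameter being taken in the spectral norm.
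\end{teo}

\begin{proof}
We may assume that $d\ge2$. Given $x_1\ge\dots\ge x_d$, a \emph{chain} for $x$ is a list of matrices $V_j\in\cM_{j+1,j}(\C)$, $j\in\I_{d-1}$, such that
$$
V_j^*V_j-V_{j-1}V_{j-1}^*=(x_j-x_{j+1})\,I_j\,,\qquad\text{where}\quad V_0=0\,.
$$
By induction, $V_jV_j^*$ has eigenvalues $x_l-x_{j+1}$ for $l\le j+1$. So the matrix $x_dI+V_{d-1}V_{d-1}^*$ has eigenvalues $x$. Every selfadjoint matrix with eigenvalues $x$ arises in this way: take $V_j$ diagonal with entries $(x_l-x_{j+1})^{1/2}$, $l\le j$, and multiply $V_{d-1}$ on the left by a unitary.

Put $A_0=-\sum A_i$ and $B_0=-\sum B_i$. For $0\le i\le k$, choose chains $(V_{ij})_j$ and $(W_{ij})_j$ that produce $A_i$ and $B_i$. Let $U_{ij}$ be $j\times j$ unitaries, with $U_{id}=U$ independent of $i$. Then $(U_{i,j+1}W_{ij}U_{ij}^*)_j$ is a chain that produces $UB_iU^*$. Among all these modifications choose one that maximizes $\Pim\sum_{i,j}\tr(V_{ij}^*W_{ij})$, and call it $W$ again. Differentiating along $U_{ij}=e^{\im rH}$, with $H$ selfadjoint, gives
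$$
V_{ij}^*W_{ij}+W_{ij}^*V_{ij}=V_{i,j-1}W_{i,j-1}^*+W_{i,j-1}V_{i,j-1}^*\qquad\text{for}\quad j<d\,.
$$
Differentiating in $U$ gives $\sum_{i=0}^kY_i=0$, where $Y_i=V_{i,d-1}W_{i,d-1}^*+W_{i,d-1}V_{i,d-1}^*$.

It follows that $(\cos\theta\,V_{ij}+\sin\theta\,W_{ij})_j$ is a chain for $\cos^2\theta\,\la(A_i)+\sin^2\theta\,\la(B_i)$. It produces $C_i(\theta)$, and $\sum_{i=0}^kC_i(\theta)=0$. This proves the two displayed assertions. Finally, $C_i(\theta)$ is an affine function of $(\cos2\theta,\sin2\theta)$, so
$$
C_i(\theta)-C_i(0)=\sin\theta\,\Big(C_i\big(\tfrac\theta2+\tfrac\pi4\big)-C_i\big(\tfrac\theta2-\tfrac\pi4\big)\Big)\,.
$$
This gives the bound by the diameter.
\end{proof}

\begin{rem}[The rate and the constant are optimal]\label{sharp}
Consider $d\times d$ matrices with $d\ge2$, in either case and over either field. Let $S=0$, $k=d$ and $G_i=e_1e_1^*$ for all $i$, and let $N$ be the spectral norm. Then $\Phi(G)=d$, and the choice $H_i=e_ie_i^*$ shows that $\min\Phi\le1$.

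If $G'$ satisfies the first inequality of Theorem \ref{main}, then $\|\sum G_i'\|\le d-t(d-1)$. So the $(1,1)$ entry of some $G_i'$ has real part at most $1-t(1-1/d)$. The $d\times d$ matrix $G_i'-G_i$ then has squared Frobenius norm at least $2t(1-1/d)$, and its rank is at most two. Hence
$$
\|G_i'-G_i\|\ge\sqrt{t\,(1-1/d)}\,.
$$
Thus the order $\sqrt t$ in Theorem \ref{main} is optimal. In case (E) these orbits have diameter $1$, so the factor $\sqrt t$ in Theorem \ref{ellipse} cannot be replaced by $c\sqrt t$ with an absolute constant $c<1$.
\end{rem}

\begin{rem}[The target must be allowed to move]\label{frozen}
In case (E), let $d=2m$, $k=2$, and let $N$ be the spectral norm. Put
$$
S=\tfrac1m\diag(0,1,\dots,2m-1)\qquad\text{and}\qquad G_1=-e_1e_1^*\,.
$$
In this remark eigenvalues are listed in increasing order. Those of $S+e_{m+1}e_{m+1}^*$ are $y_j=(j-1)/m$ for $j\le m$ and $y_j=j/m$ for $j>m$. Each differs by exactly $1/m$ from the $j$-th eigenvalue of $S-G_1$. Let $G_2$ have eigenvalues $y_j$ in an ordered eigenbasis of $S-G_1$. Then $\Phi(G)=1/m$ and $\min\Phi=0$, and $S$, $G_1$, $G_2$ have norm at most $2$.

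Fix $t\in(0,1]$. Suppose that $G'\in\cO$ satisfies $\Phi(G')\le(1-t)/m$, and write $G_1'=-vv^*$. Let $z_j\ge0$ be the eigenvalues of $S+vv^*$. Weyl's inequality gives $z_j\le(j-t)/m$ for $j\le m$. Interlacing gives $z_j\le j/m$ for $j<2m$, and $z_{2m}\le3$. Since $\det(S+vv^*)=|v_1|^2\prod_{j<2m}(j/m)$, we get
$$
1-\|G_1'-G_1\|^2=|v_1|^2\le3\prod_{j\le m}\Big(1-\frac tj\Big)\le3\,m^{-t}\,.
$$
So $\|G_1'-G_1\|\to1$ as $m\to\infty$, however small $t$ is. Thus the constant in item 2 of Theorem \ref{main} cannot be absolute, even if $\sqrt t$ is replaced by another function that tends to $0$.
\end{rem}

\section{Application: frame operator distances and the Paulsen problem}\label{sec4}

{\bf Notation and terminology.} Given weights $a_i>0$ and ranks $r_i\in\I_d$ for $i\in\I_k$, let $\mathbb T$ be the set of families $V=(V_i)_{i\in\I_k}$ with $V_i\in\cM_{d,r_i}(\F)$ and $V_i^*V_i=a_iI$. The frame operator of $V$ is $S_V=\sum V_iV_i^*$. When all $r_i=1$ these are the families of vectors with prescribed norms, and general ranks correspond to weighted fusion frames. A family of vectors is a Parseval frame if its frame operator is $I$.

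\subsection{Generalized frame operator distances}

The following result is proved in \cite{MRS2} for complex vectors, positive semidefinite $S$ and strictly convex $N$. For the fusion frame potential, which corresponds to the Frobenius norm and $S=0$, see \cite{NS}.

\begin{cor}\label{fod}
Let $S\in\cM_d(\F)$ be selfadjoint and let $N$ be any u.i.n. Every local minimizer $V$ of $N(S-S_V)$ on $\mathbb T$ is a global minimizer. If $N$ is strictly convex, then $\la(S-S_V)\prec\la(S-S_W)$ for every $W\in\mathbb T$.
\end{cor}

\begin{proof}
The map $V\mapsto(V_iV_i^*)_i$ sends $\mathbb T$ onto a product of orbits $\cO$. It is open: a point of the orbit close to $V_iV_i^*$ equals $(UV_i)(UV_i)^*$ for some $U\in\bK$ close to $I$, as in the proof of Theorem \ref{main}. So $(V_iV_i^*)_i$ is a local minimizer of $\Phi$, and Theorems \ref{main} and \ref{struct} apply.
\end{proof}

\subsection{Correcting the norms of a Parseval frame}

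Theorem \ref{add} controls each summand separately. For frames it therefore bounds the displacement of every single vector.

\begin{cor}\label{paulsen}
Let $k\ge2d$ and $\eps>0$. Let $\{f_i\}_{i\in\I_k}$ be a Parseval frame for $\F^d$ with $\big|\,\|f_i\|^2-d/k\,\big|\le\eps d/k$ for all $i$. Then there is a Parseval frame $\{g_i\}_{i\in\I_k}$ for $\F^d$ such that
$$
\|g_i\|^2=\frac dk\qquad\text{and}\qquad\|g_i-f_i\|\le41\sqrt{\frac{\eps d}k}\qquad\text{for every } i\in\I_k\,.
$$
\end{cor}

\begin{proof}
Let $y_i=(1+\eps)d/k-\|f_i\|^2$. Then $0\le y_i\le2\eps d/k\le\eps$ and $\sum y_i=\eps d$. By the Schur--Horn theorem there are $h_i\in\F^d$ with $\|h_i\|^2=y_i$ and $\sum h_ih_i^*=\eps I$. Apply Theorem \ref{add} to $A_i=f_if_i^*$ and $B_i=h_ih_i^*$, together with $A_0=0$ and $B_0=-\eps I$. Necessarily $C_0=-\eps I$, and $C_i=c_ic_i^*$ for vectors $c_i$ such that
$$
\|c_i\|^2=(1+\eps)\,\frac dk\,,\qquad\sum_{i\in\I_k}c_ic_i^*=(1+\eps)I\,,\qquad\|c_ic_i^*-f_if_i^*\|\le14\sqrt{y_i}\,\|c_i\|\,.
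$$
We may assume that $f_i^*c_i\ge0$. The vectors $u=c_i-f_i$ and $v=c_i+f_i$ then have a real inner product, and $\|v\|\ge\|c_i\|$. Hence
$$
\|c_ic_i^*-f_if_i^*\|=\tfrac12\|uv^*+vu^*\|\ge\tfrac12\|u\|\,\|v\|\ge\tfrac12\|c_i-f_i\|\,\|c_i\|\,,
$$
so $\|c_i-f_i\|\le28\sqrt{y_i}\le40\sqrt{\eps d/k}$. Put $g_i=c_i/\sqrt{1+\eps}$. Then $\|g_i-c_i\|\le\sqrt{\eps d/k}$, and the result follows.
\end{proof}

\begin{rem}
Over $\C$, a bound of this type with a better constant also follows from the construction in \cite{MNS}, so the new case is $\F=\R$. Summing over $i$ gives $\sum\|g_i-f_i\|^2=O(\eps d)$. The reductions in \cite[Section 4]{MNS}, namely Naimark complements and normalization of the frame operator, do not depend on the field. They extend this bound on the sum to all $k\ge d$ and to nearly Parseval frames. This proves the bound $O(\eps d)$ for the real Paulsen problem, which was announced in \cite{RL}.
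\end{rem}

\end{document}
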